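\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\w{\dot{w}}
\def\OO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cZ{{\mathcal Z}}
\def\cG{{\mathcal G}}
\def\cR{{\mathcal R}}
\def\fc{{\mathfrak c}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fo{{\mathfrak o}}
\def\VV{{\mathbb V}}
\def\tY{\widetilde{Y}}
\def\tS{\widetilde{S}}
\def\tSig{\widetilde{\Sigma}}
\def\hSig{\widehat{\Sigma}}
\def\Spec{\operatorname{Spec}}
\def\pf{\noindent{\bf Proof. }}
\def\eop{\hfill$\Box$\bigskip}

\title{Katsylo quotients for arbitrary sheets of conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
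We prove that every sheet and every Lusztig stratum $S$ of a connected reductive group $G$ has an affine geometric quotient $S/G$, in all characteristics. In characteristic zero or very good, $S/G$ is the quotient of a closed affine subvariety of a Bruhat cell by a finite equivalence relation, which is given by a finite group \'etale locally on $S/G$. If $S$ is a normal sheet, a single finite group suffices after passing to a finite \'etale cover of this subvariety. We also prove that all sheets of the complex symplectic, special orthogonal and spin groups are smooth, so that the last result applies to each of them.
\end{abstract}

\section{Introduction}

Katsylo \cite{Ka} proved that a sheet in a complex reductive Lie algebra has a geometric quotient, obtained by cutting the sheet with a Slodowy slice and dividing by a finite group. Im Hof \cite{IH} gave another proof and showed that sheets of classical Lie algebras are smooth. For conjugacy classes in a reductive group $G$, Carnovale and Esposito \cite{CE2} established analogues of both results for sheets of spherical classes in good characteristic. Their quotient theorem also covers the Lusztig strata made of such classes. It uses the slices of Sevostyanov \cite{Se1} and a finite subgroup of a maximal torus $T$, and it rests on the fact that a spherical class meets a suitable Bruhat cell in one orbit of a Borel subgroup. This fact has no counterpart for general classes, as the same authors point out in \cite{CE3}. There they describe the orbit space of an arbitrary sheet as a set, for most complex simple groups. Slices of the right dimension are known for all strata by \cite{Se2}; see also \cite{HL,Ma,Du}. To our knowledge, however, the existence of a geometric quotient for a general sheet has remained open.

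Here we remove the assumption that the classes are spherical. We show that every sheet and every stratum $S$ has an affine geometric quotient, finite over $T/W$, with no restriction on the characteristic (Theorem \ref{thm:quotient}). Next, let the characteristic be zero or very good, and let $\Sigma$ be the intersection of $S$ with the slice attached to its stratum. We prove that $\Sigma\to S/G$ is finite and that, \'etale locally on $S/G$, it is the quotient by a finite group (Theorem \ref{thm:slice}). If $S$ is a normal sheet, or the normalization of any sheet, then $S/G\simeq\hSig/\Gamma$ for one finite group $\Gamma$ acting on a finite \'etale cover $\hSig$ of a component of $\Sigma$. For $G$ simple, $\hSig$ is itself a closed transversal subvariety of $S$ (Theorem \ref{thm:global}). We also determine when the subgroup of $T$ used in \cite{CE2} is enough. This gives back the spherical theorem in characteristic different from $2$, and shows that its literal extension is false in $SO_7$.

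The main new point is that the intersection of a class with the slice cannot escape to infinity when the class moves in a sheet (Proposition \ref{prop:finite}). The classes of a sheet are obtained from one another by translating by the central torus of a Levi subgroup. By the Bruhat decomposition this torus can be placed inside the Borel subgroup, and then the translation preserves every Bruhat cell.

In Section \ref{sec:smooth} we prove that all sheets of $Sp_{2n}({\mathbb C})$, $SO_n({\mathbb C})$ and $Spin_n({\mathbb C})$ are smooth. Besides the spherical sheets, smoothness was known for the sheets of $SL_n({\mathbb C})$ and for a partial list in the other types, by work of Ambrosio, Carnovale and Esposito \cite{ACE}, whose local method we follow.

Two questions are not settled here. We do not know whether a single finite group exists for non-normal sheets and strata, nor whether the passage from $\Sigma$ to $\hSig$ can always be avoided.

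\section{Notation}

Throughout, $G$ is a connected reductive group over an algebraically closed field $k$ of characteristic $p\geq0$, with maximal torus $T$, Weyl group $W$ and Lie algebra $\fg$. Characteristic zero counts as very good. Varieties are reduced, but possibly reducible. Actions, including conjugation, are denoted by a dot. We write $H^x$ for a centralizer and $H^{x\circ}$ for its identity component. A geometric quotient is a surjective morphism whose fibres are the orbits and whose target carries the quotient topology and the sheaf of invariant functions.

The union of the classes of dimension $m$ is denoted by $G_{(m)}$, and its irreducible components are the sheets. Each of the finitely many strata of \cite{Lu3} lies in some $G_{(m)}$ and is a union of sheets \cite{Ca1,Ca2}. It is therefore open and closed in $G_{(m)}$.

Let $\chi\colon G\to\fc:=T/W$ be the Steinberg map. When a point $b\in\fc$ is fixed, $\fo$ is the henselization of its local ring, and $Y^h:=Y\times_\fc\Spec\fo$ for any $\fc$-variety $Y$. This scheme is reduced. If $Y$ is finite over $\fc$, then $Y^h$ is the disjoint union of the henselizations $Y^h_y$ of $Y$ at the points $y$ over $b$.

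\section{Induced classes and the geometric quotient}

We begin with the families of induced classes that underlie the description of sheets in \cite{BK,CE1}. Let $x=su\in G_{(m)}$ be a Jordan decomposition. Put $Z:=Z(G^{s\circ})^\circ$ and $M:=C_G(Z)$, so that $G^{s\circ}\subset M$ and $Z=Z(M)^\circ$. Let $Q=MV$ be a parabolic subgroup with Levi factor $M$ and unipotent radical $V$, and let $\OO_M:=M\cdot x$. Define
$$E:=G\times^Q\{(z,y)~|~z\in Z,\ y\in z\overline{\OO}_MV\},$$
where $Q$ acts on $y$ by conjugation, and set $\rho[g,z,y]:=g\cdot y$ and $f[g,z,y]:=z$. We call $\tS:=\rho^{-1}(G_{(m)})$ the {\em family} of $x$.

\begin{lemma}\label{lem:family}
The set $\tS$ is open in $E$. The map $f\colon\tS\to Z$ is smooth and surjective, and its fibres are $G$-orbits. The map $\rho\colon\tS\to G_{(m)}$ is finite, and $\chi\rho$ is the composite of $f$ with the finite map $z\mapsto\chi(zs)$. The images of finitely many families cover $G_{(m)}$, and each sheet is the image of a family.
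\end{lemma}
\pf Since $G^{x\circ}\subset M$, each fibre $E_z$ of $f$ is irreducible of dimension $\dim\OO_M+2\dim V=m$. Thus the classes in $\rho(E)$ have dimension at most $m$, the set $\tS$ is open, and $\tS_z$ is empty or is the dense orbit of $E_z$. In particular $y\in z\OO_MV$ on $\tS$, so $f$ is smooth there.

Let $z\in Z$ and $H:=G^{zs\circ}$. Then $Q\cap H$ is parabolic in $H$ with Levi factor $G^{s\circ}$. By \cite[Theorem 1.3]{LS} there is $v\in(G^{s\circ}\cdot u)(V\cap H)$ with $\dim H^v=\dim (G^{s\circ})^u$. Hence $zsv\in z\OO_MV\cap G_{(m)}$, and $\tS_z\neq\emptyset$.

The semisimple part of any $y\in z\overline{\OO}_MV$ is conjugate to $zs$, which gives the formula for $\chi\rho$. The map $(z,y)\mapsto y$ is finite because $Z\to M/[M,M]$ is finite, so $\rho\colon E\to G$ is proper. A fibre of $\rho$ over $G_{(m)}$ meets finitely many $\tS_z$, each in a finite set. So $\rho$ is finite over $G_{(m)}$.

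Finally, $\rho(\tS)$ is irreducible, closed in $G_{(m)}$, and contains $Z\OO_M\cap G_{(m)}$. Up to conjugacy there are finitely many pairs $(M,Z\OO_M)$, by \cite[3.1]{Lu1}. The last assertions follow.\eop

We call a $G$-variety $Y$ {\em admissible} if it is a closed $G$-stable subvariety of some $G_{(m)}$, or the normalization of a sheet. Sheets and strata are admissible. Every admissible $Y$ fits in a diagram of $\fc$-varieties
\begin{equation}\label{eq:diagram}
Y\stackrel{\rho}{\longleftarrow}\tY\stackrel{f}{\longrightarrow}\cZ
\end{equation}
in which $\rho$ is equivariant, finite and surjective, $f$ is smooth and surjective with $G$-orbits as fibres, and $\cZ$ is finite over $\fc$.

Indeed, for $Y\subset G_{(m)}$ take finitely many families of points of $Y$ whose images cover $Y$. In each of them $\rho^{-1}(Y)$ is closed and $G$-stable, so as a set it is the preimage of a closed subvariety of $Z$. Let $\cZ$ be the disjoint union of these subvarieties, and $\tY$ that of their preimages. For the normalization of a sheet $\rho(\tS)$ take $\tY=\tS$, which is smooth and irreducible and therefore maps to $Y$.

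The use of idempotents in the next proof is borrowed from \cite[Lemma 17]{Ko}.

\begin{theorem}\label{thm:quotient}
Let $Y$ be admissible and let $p$ be arbitrary. Then $A:=k[Y]^G$ is a finite $k[\fc]$-module and $Y\to Y/G:=\Spec A$ is a geometric quotient.
\end{theorem}
\pf By descent along $f$ we have $k[\tY]^G=k[\cZ]$. So $A$ is a $k[\fc]$-subalgebra of $k[\cZ]$. It is therefore finite over $k[\fc]$, and $\cZ\to\Spec A$ is finite and surjective.

For $z\in\cZ$ let $\OO_z$ be the orbit $\rho(f^{-1}(z))$. We claim that
$$\cR:=\{(z,z')~|~\OO_z=\OO_{z'}\}\subset\cZ\times_\fc\cZ$$
is closed. The image $I$ of the finite map $(\rho,f)\colon\tY\to Y\times\cZ$ is closed. In $\tY\times\cZ$ we have $(f\times1)^{-1}(\cR)=(\rho\times1)^{-1}(I)$, and $f\times1$ is open and surjective. This proves the claim.

We now show that $A$ separates orbits. It suffices to treat orbits over the same point $b\in\fc$. For each of the finitely many orbits $\OO$ over $b$, let $\cZ_\OO\subset\cZ^h$ be the union of the $\cZ^h_z$ with $\OO_z=\OO$, and let $Y_\OO:=\rho(f^{-1}(\cZ_\OO))\subset Y^h$. The sets $Y_\OO$ are closed and $G$-stable, and they cover $Y^h$. If $Y_\OO$ meets $Y_{\OO'}$, then $\cR^h\cap(\cZ_\OO\times_\fo\cZ_{\OO'})$ is non-empty. Being finite over $\fo$, it has a point over $b$, whence $\OO=\OO'$. Thus $Y_\OO$ is open and closed, and its characteristic function is an invariant regular function on $Y^h$. Invariants commute with flat base change, so this function lies in $A\otimes_{k[\fc]}\fo$. It is $1$ on $\OO$ and $0$ on any other orbit $\OO'$ over $b$, so some element of $A$ separates $\OO$ from $\OO'$.

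Hence $Y\to\Spec A$ is surjective and its fibres are the orbits. If a subset of $\Spec A$ has open preimage in $Y$, then it has open preimage in $\cZ$, because $f$ is open. It is then open, because $\cZ\to\Spec A$ is closed and surjective. Finally $k[Y_a]^G=A_a$ for all $a\in A$, again by flat base change.\eop

\section{Strata and Bruhat decomposition}

In this section $p$ is good for $G$, and $X\subset G_{(m)}$ is a stratum. For $w\in W$ with representative $\w$, put $\delta(t):=\w^{-1}t\w t^{-1}$ for $t\in T$. Let $T^w$ be the fixed subgroup of $w$ and let $T_w:=\delta(T)$. Then $T=T_w(T^w)^\circ$ and $\delta(T_w)=T_w$.

Sevostyanov \cite{Se1,Se2} attaches to $X$ an element $w\in W$ and a Borel subgroup $B\supset T$ with the following properties. The roots fixed by $w$ are those of the Levi factor $L\supset T$ of a parabolic subgroup $P=LN\supset B$. Let $N^-$ be the radical opposite to $N$, and put $L':=[L,L]$, $U^w:=N\cap\w^{-1}N^-\w$ and $D:=P\w P$. Then:
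\begin{enumerate}
\item[(S1)] conjugation $N\times\w LU^w\to D$ is an isomorphism;
\item[(S2)] $\w L'T^wU^w$ has codimension $m$ in $G$ and meets every class in $X$.
\end{enumerate}
In \cite{Se2} the group is semisimple, and (S1) is stated as $N\times\w L'T^wU^w\simeq N\w L'T^wN$. The form above follows. Both sides of (S1) are smooth over $L$ through $n\w ln'\mapsto l$, so it can be checked on fibres, and each fibre is carried to one treated in \cite{Se2} by $T$-conjugation and a central translation.

We shall use nothing about $(w,B)$ beyond these properties. In positive characteristic we also need a separability condition, and we assume that:
\begin{enumerate}
\item[(S3)] there is a closed subgroup $C$ with $T\cap L'\subset C\subset T$ and $\dim C=\dim T^w$ such that the map $\bar\delta\colon T\to T/C$ induced by $\delta$ is smooth.
\end{enumerate}

\begin{lemma}
If $p$ does not divide the order of $w$, then {\rm(S3)} holds with $C=T^w$. If $p$ is very good, or if $G=GL_n$, then {\rm(S3)} holds for some $C$.
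\end{lemma}
\pf In the first case $w$ acts semisimply on ${\rm Lie}(T)$ with fixed space ${\rm Lie}(T^w)$, and the assertion is clear. In the second case, the quotient of $X^*(T)$ by the span of any set of roots has no $p$-torsion, and likewise for $X_*(T)$ and coroots \cite[\S2]{He}. Write $w=s_{\gamma_1}\cdots s_{\gamma_l}$ with linearly independent roots $\gamma_i$ \cite{Car}. For $y\in X_*(T)$,
$$y-wy=\sum_i\langle s_{\gamma_l}\cdots s_{\gamma_{i+1}}\gamma_i,\,y\rangle\gamma_i^\vee,$$
and the roots appearing in the pairings form a basis of $\sum{\mathbb Z}\gamma_i$. So $(1-w)X_*(T)$ has index prime to $p$ in $\sum{\mathbb Z}\gamma_i^\vee$. Hence its direct sum with the coroot lattice of $L$ has index prime to $p$ in its saturation $\Lambda$. Let $C$ be the torus generated by $T\cap L'$ and the cocharacters in a complement of $\Lambda$ in $X_*(T)$. It has the right dimension, and $(1-w)X_*(T)+X_*(C)$ has index prime to $p$ in $X_*(T)$.\eop

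We fix $C$ and put $\cS:=\w L'CU^w$. This is a smooth closed subvariety of codimension $m$ in $G$. For $C=T^w$ it is Sevostyanov's slice. We include a proof of its transversality, since we allow other choices of $C$.

\begin{lemma}\label{lem:transversal}
\begin{enumerate}
\item We have $D=P\cdot\cS$, and conjugation $G\times\cS\to G$ is smooth.
\item Every class meeting $D$ has dimension at least $m$. Every class in $X$ meets $\cS$ in a non-empty finite set.
\item The set $X\cap\cS$ is closed in $G$, is centralized by $L'(T^w)^\circ$, and lies in $\w CU^w\subset BwB$.
\end{enumerate}
\end{lemma}
\pf The slice $\cS$ is the fibre over $1$ of the projection $\w LU^w\to L/L'C=T/C$, and conjugation by $t\in T$ induces translation by $\bar\delta(t)$ on $T/C$. So $T\times\cS\to\w LU^w$ is a base change of $\bar\delta$. By (S1) and (S3), $N\times T\times\cS\to D$ is smooth and surjective.

Let $x\in\cS$ and identify $T_xG$ with $\fg$ by right translation. The image of the differential of $G\times\cS\to G$ at $(1,x)$ contains $(1-{\rm Ad}\,x)\fg$ and $T_xD\supset{\rm Lie}(P)$. A linear form $\xi$ vanishing on this image is thus fixed by $x$ and lies in ${\rm Lie}(P)^\perp$. As $p$ is good, there is an equivariant map $\fg^*\to\fg_{sc}^*\simeq\fg_{ad}$ that is bijective on the non-zero weight spaces. It sends $\xi$ to the image of some $\xi'\in{\rm Lie}(N)$. Then ${\rm Ad}(x)\xi'-\xi'$ vanishes in $\fg_{ad}$. It lies in ${\rm Ad}(\w){\rm Lie}(N)+{\rm Lie}(N)$, which is a sum of root spaces, so it is zero. By (S1), $\xi'=0$, and so $\xi=0$. This proves 1.

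By base change, the intersection of $\cS$ with a class $\OO$ is empty or of pure dimension $\dim\OO-m$. Together with (S2), this gives 2.

By 2, $G_{(m)}\cap\cS=\bigcup_{i\leq m}G_{(i)}\cap\cS$ is closed, hence so is $X\cap\cS$. The connected group $L'(T^w)^\circ$ normalizes $\cS$, so it fixes pointwise the finite sets $\OO\cap\cS$ for $\OO\subset X$. If $\w lv\in X$ with $l\in L'C$ and $v\in U^w$, then $l$ commutes with $T\cap L'\subset(T^w)^\circ$. Thus $l\in T\cap L'C=C$.\eop

From now on, $Y$ is an admissible variety whose image in $G$ lies in $X$, and we fix a diagram \eqref{eq:diagram}. Let $\Sigma\subset Y$ and $\tSig\subset\tY$ be the scheme-theoretic preimages of $\cS$. By Lemma \ref{lem:transversal} and base change, the maps $G\times\Sigma\to Y$ and $G\times\tSig\to\tY$ are smooth and surjective. In particular $\Sigma$ and $\tSig$ are reduced.

\begin{proposition}\label{prop:finite}
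The map $f\colon\tSig\to\cZ$ is finite and \'etale. The variety $\Sigma$ is finite over $\fc$, hence affine.
\end{proposition}
\pf The second assertion follows from the first, since $\tSig\to\Sigma$ is surjective. For the first, by base change we may assume that $\tY=\tS$ is one family and $\cZ=Z$. The composite $G\times\tSig\to\tS\to Z$ is smooth, so $\tSig\to Z$ is smooth. Its fibres are finite, so it is \'etale. The connected components of $\tSig$ are thus irreducible of dimension $\dim Z$, and we must show that they are proper over $Z$.

Let $\xi=[g,z_0,y]\in\tSig$. The group $B\cap gQg^{-1}$ contains a maximal torus of $G$. Changing the representative of $\xi$ by an element of $Q$, we may therefore assume that $gZg^{-1}\subset B$. Define $\sigma\colon Z\to E$ by $\sigma(z):=[g,zz_0,zy]$. Then
$$\rho\sigma(z)=(gzg^{-1})\,\rho(\xi)\in BD=D .$$
By Lemma \ref{lem:transversal}(2), $\sigma(z)\in\tS$. By (S1) there is a morphism $n\colon Z\to N$ with $n(1)=1$ and $n(z)\cdot\rho\sigma(z)\in\w LU^w$. Let $c(z)$ be the projection of this element to $T/C$, and put
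$$Z':=\{(z,t)\in Z\times T_w~|~\bar\delta(t)c(z)=1\}.$$
Since $\bar\delta\colon T_w\to T/C$ is an isogeny, $Z'$ is finite over $Z$ and of pure dimension $\dim Z$. The morphism $(z,t)\mapsto tn(z)\cdot\sigma(z)$ sends $Z'$ into $\tSig$ and $(1,1)$ to $\xi$. Its composite with $f$ is the finite map $(z,t)\mapsto zz_0$. So the image of an irreducible component of $Z'$ through $(1,1)$ is closed in $\tSig$, proper over $Z$, and of dimension $\dim Z$. It is the component of $\tSig$ through $\xi$.\eop

\begin{theorem}\label{thm:slice}
The map $\pi\colon\Sigma\to Y/G$ is finite and surjective, and restriction identifies $k[Y]^G$ with the algebra of regular functions on $\Sigma$ that are constant on its intersection with each $G$-orbit. Every point of $Y/G$ has an affine \'etale neighbourhood $\Omega$ such that
$$\Sigma\times_{Y/G}\Omega\to\Omega$$
is the quotient by the action of a finite group.
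\end{theorem}
\pf The first assertion follows from Proposition \ref{prop:finite} and Lemma \ref{lem:transversal}. Let $\cG\subset G\times\Sigma$ be the scheme-theoretic preimage of $\Sigma$ under the action map, and put $p_1(g,x):=x$ and $p_2(g,x):=g\cdot x$. The map $p_2$ is smooth by base change. So is $p_1$, because the involution $(g,x)\mapsto(g^{-1},g\cdot x)$ exchanges them. In particular $\cG$ is reduced. Descent along $G\times\Sigma\to Y$ gives
\begin{equation}\label{eq:descent}
k[Y]^G=\{\varphi\in k[\Sigma]~|~\varphi p_1=\varphi p_2\},
\end{equation}
which is the second assertion.

Let $R\subset\Sigma\times_\fc\Sigma$ be the image of $\cG$, that is, the set of pairs lying in the same orbit. It is also the image of the finite map $\rho\times\rho$ on $\tSig\times_\cZ\tSig$, so it is closed. Fix $b\in\fc$, and let $\Gamma$ be the group of $\fo$-automorphisms of $\Sigma^h$ whose graph lies in $R^h$. As $\Sigma^h$ is reduced and finite over $\fo$, an automorphism is determined by its effect on the generic points and on their residue fields, and $\Gamma$ is finite. We shall show that the graphs of the elements of $\Gamma$ cover $R^h$.

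We first construct elements of $\Gamma$. Let $(g,x)\in\cG$ lie over $b$ and let $x':=g\cdot x$. By Hensel's lemma $p_1$ has a section over $\Sigma^h_x$ through $(g,x)$. So there is a morphism ${\bf g}\colon\Sigma^h_x\to G$ with ${\bf g}(x)=g$ for which
$$\tau(\eta):={\bf g}(\eta)\cdot\eta$$
defines an $\fo$-morphism $\tau\colon\Sigma^h_x\to\Sigma^h_{x'}$. The fibre $p_2^{-1}(x')$ is smooth and $p_1$ takes finitely many values on it. Hence $\ker dp_2\subset\ker dp_1$ at $(g,x)$, and $d\tau$ is injective at $x$. Being finite, $\tau$ is a closed immersion. The point $(g^{-1},x')$ gives a closed immersion in the opposite direction. Since a surjective endomorphism of a noetherian ring is bijective, $\tau$ is an isomorphism. We extend it to an element of $\Gamma$, using $\tau^{-1}$ on $\Sigma^h_{x'}$ if $x'\neq x$, and the identity on the remaining components.

Now let $\Delta$ be a connected component of $(\tSig\times_\cZ\tSig)^h$, with closed point $(\xi,\xi')$ and projections $q_1,q_2\colon\Delta\to\tSig^h$. The fibres of $f$ are orbits, so $\xi'=g\cdot\xi$ for some $g\in G$. Construct ${\bf g}$ and $\tau$ from $(g,\rho(\xi))$. Then
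$$q_2\qquad\mbox{and}\qquad\omega\mapsto{\bf g}(\rho q_1(\omega))\cdot q_1(\omega)$$
are two $\cZ^h$-morphisms $\Delta\to\tSig^h$ which agree at the closed point. By Proposition \ref{prop:finite} their target is \'etale and separated over $\cZ^h$, so they are equal. Thus $\rho q_2=\tau\rho q_1$, and the image of $\Delta$ lies in the graph of $\tau$. These images cover $R^h$, as required.

The ring $\fo$ is the direct limit of the coordinate rings of the affine \'etale neighbourhoods $\fc'$ of $b$. So for some $\fc'$ the group $\Gamma$ acts on $\Sigma':=\Sigma\times_\fc\fc'$ over $\fc'$, and $R\times_\fc\fc'$ is the union of the graphs of its elements. Since $\cG\times_\fc\fc'$ is reduced, flat base change in \eqref{eq:descent} yields $k[Y]^G\otimes_{k[\fc]}k[\fc']=k[\Sigma']^\Gamma$. We take $\Omega:=(Y/G)\times_\fc\fc'$.\eop

We now compare this with the spherical case. The group
$$\Gamma_w:=\{t\in T_w~|~\delta(t)\in C\}$$
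is finite and normalizes $\cS$.

\begin{proposition}\label{prop:torus}
Let $\OO\subset X$ be a class. Two points of $\OO\cap\cS$ are $P$-conjugate if and only if they are $\Gamma_w$-conjugate, and the $\Gamma_w$-orbits in $\OO\cap\cS$ correspond bijectively to the irreducible components of $\OO\cap D$. For $Y\subset X$, the map $\Sigma/\Gamma_w\to Y/G$ is an isomorphism if and only if $\OO\cap D$ is irreducible for every class $\OO\subset Y$.
\end{proposition}
\pf Put $H:=L'(T^w)^\circ$, so that $P=NT_wH$. Suppose that $nth\cdot x=x'$ with $x,x'\in\OO\cap\cS$. We have $h\cdot x=x$ by Lemma \ref{lem:transversal}, and $n=1$ by (S1). Projecting to $T/C$ gives $t\in\Gamma_w$. In particular $H\subset P^x\subset\Gamma_wH$. Therefore $\OO\cap D=P\cdot(\OO\cap\cS)$ is a finite union of $P$-orbits of equal dimension, one for each $\Gamma_w$-orbit, and these are its irreducible components. The last assertion follows from Theorem \ref{thm:slice}.\eop

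If $X$ consists of spherical classes and $p\neq2$, the involution $w$ used in \cite{CE2} satisfies (S1)--(S3) with $C=T^w$, and $D$ is open in $G$. Then $\OO\cap D$ is irreducible, and we obtain the isomorphism $Y/G\simeq\Sigma/\Gamma_w$ of \cite{CE2}. In general $\Gamma_w$ is too small.

\begin{example}{\rm
Let $G=SO_7({\mathbb C})$ and let $X$ be the stratum of the unipotent class $\OO_0$ with partition $(3,3,1)$, so $m=14$. The element $w$ of \cite{Se2} permutes the three coordinates of $T$ cyclically, as this is the only class of $W$ sent to $\OO_0$ by the map of \cite{Lu2}. With $C=T^w$, the group $\Gamma_w$ has order $9$.

Consider the family of $x=su$, where $s={\rm diag}(a,I_5,a^{-1})$ with $a^2\neq1$, and $u\in SO_5$ has partition $(2,2,1)$. A point of $\tS$ over $y\in G$ is a $y$-stable isotropic line $\ell$ such that $y$ is unipotent of type $(2,2,1)$ on $\ell^\perp/\ell$, and $f$ records the eigenvalue of $y$ on $\ell$. So $\tS_1\to G\cdot x$ is bijective.

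The fibre $\tS_{s^{-1}}$ maps onto the induced class, which is $\OO_0$, and we claim that this map has degree $2$. Let $y=\exp(e)\in\OO_0$. A line as above satisfies $e^2(\ell^\perp)\subset\ell$. Since $e^2$ has rank $2$, this forces $\ell={\mathbb C}e^2v$ with $(v,e^2v)=0$. The form $(v,e^2v')$ is symmetric and non-degenerate on the plane ${\mathbb C}^7/\ker e^2$, so there are two such lines. They are exchanged by $G^y$, so both occur.

By Proposition \ref{prop:finite}, $|G\cdot x\cap\cS|=2|\OO_0\cap\cS|$ is even. Hence $\Gamma_w$ is not transitive on $G\cdot x\cap\cS$. By Proposition \ref{prop:torus}, this set is not even contained in one $P$-orbit.}
\end{example}

For normal sheets, and for the normalization of every sheet, the local groups of Theorem \ref{thm:slice} can be replaced by a single one.

\begin{theorem}\label{thm:global}
Assume that $Y$ is irreducible and normal. There are an irreducible affine variety $\hSig$, finite and \'etale over $\Sigma$, and a finite group $\Gamma$ acting on it, such that $G\times\hSig\to Y$ is smooth and surjective and the natural map $\hSig\to Y/G$ induces an isomorphism
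$$\hSig/\Gamma\simeq Y/G .$$
If $G$ is simple, $\hSig$ can be realized, with the same properties, as a closed subvariety of $Y$ lying over $BwB$. It then meets each $G$-orbit in exactly one $\Gamma$-orbit, and it is closed in $G$ if $Y\subset G$.
\end{theorem}
\pf The varieties $\Sigma$ and $Y/G$ are normal. Let $q\in Y/G$, with henselian local ring $\fo_q$ and fraction field $F_q$ of $\fo_q$. By Theorem \ref{thm:slice}, $\Spec\fo_q$ is the quotient of $\bigsqcup_{\pi(x)=q}\Sigma^h_x$ by a finite group. So these $\Sigma^h_x$ are all isomorphic to the normalization of $\Spec\fo_q$ in one finite Galois extension $K_q$ of $F_q$. In particular, each component of $\Sigma$ maps separably onto $Y/G$.

Choose a component $\Sigma_1$. Let $K$ be the Galois closure of $k(\Sigma_1)$ over $k(Y/G)$, let $\Gamma$ be its Galois group, and let $\nu\colon\hSig\to\Sigma_1$ be the normalization in $K$. Then $\hSig/\Gamma=Y/G$. The algebra $k(\Sigma_1)\otimes_{k(Y/G)}F_q$ is a product of copies of $K_q$. Since $K_q/F_q$ is Galois, so is $K\otimes_{k(Y/G)}F_q$. Normalization commutes with henselization, so $\nu$ induces isomorphisms of henselian local rings and is \'etale. Thus $G\times\hSig\to Y$ is smooth. It is surjective because $\pi(\Sigma_1)=Y/G$.

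Let now $G$ be simple of rank $r$, and let $d:=\dim Y/G\leq r$. If $d=0$, which includes the case $w=1$, then $\nu$ is an isomorphism. If $d=r=1$, then $Y$ is the set of regular elements and $D$ is open, so $k(\Sigma_1)$ is Galois by Proposition \ref{prop:torus} and $\nu$ is again an isomorphism. In these cases we are done by Lemma \ref{lem:transversal}(3).

In the other cases we claim that $d<\dim N$. Since $P\neq G$, we have $\dim N\geq r$. If $d=r\geq2$, then $X\cap\cS$ contains a regular semisimple element. It is centralized by $L'$, so $P=B$ and $\dim N>r$. This proves the claim.

The pairs of distinct points of $\hSig$ with the same image under $\nu$ form a variety of dimension at most $d$. Pick one pair in each component, and a regular function on $\hSig$ separating each of the chosen pairs. The pairs that it fails to separate form a variety of smaller dimension. After $d+1$ such steps we have functions separating all pairs. Since $N$ is an affine space of dimension greater than $d$, we obtain a morphism $h\colon\hSig\to N$ such that $(h,\nu)\colon\hSig\to N\times\Sigma$ is injective. This map is also finite and unramified, so it is a closed immersion.

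By (S1) and base change, $N\times\Sigma\to Y$ is an immersion. Hence $j(\eta):=h(\eta)\cdot\nu(\eta)$ is an immersion of $\hSig$ in $Y$. Its image lies over $N\cdot(X\cap\cS)\subset BwB$. It is closed in $Y$, and in $G$ if $Y\subset G$, because $\hSig$ is finite over $\fc$. Replacing $\nu$ by $j$ leaves the map to $Y/G$ unchanged, and changes $G\times\hSig\to Y$ by the automorphism $(g,\eta)\mapsto(gh(\eta),\eta)$.\eop

\section{Smoothness of sheets in classical groups}\label{sec:smooth}

In this section $k={\mathbb C}$. We recall from \cite{BK,Bo} that the sheets of a reductive Lie algebra correspond to the conjugacy classes of pairs consisting of a Levi subalgebra ${\mathfrak l}$ and a rigid nilpotent orbit in ${\mathfrak l}$. The conjugates of the elements $y$ whose semisimple part $y_s$ has centralizer ${\mathfrak l}$, and whose nilpotent part $y_n$ lies in the rigid orbit, form a decomposition class which is dense in the sheet. The sheet contains exactly one nilpotent orbit, namely the induced one.

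Let $\VV$ be a symplectic or orthogonal space, with Lie algebra $\fg(\VV)$. The pair attached to a sheet of $\fg(\VV)$ has the form
$${\mathfrak l}={\mathfrak{gl}}_{a_1}\times\cdots\times{\mathfrak{gl}}_{a_t}\times\fg(\VV_0),\qquad(0,\ldots,0,\OO_\mu),$$
where $\VV_0$ is the subspace annihilated by the centre of ${\mathfrak l}$ and $\mu$ is a partition of $\dim\VV_0$. Thus a factor ${\mathfrak{so}}_2$ counts as ${\mathfrak{gl}}_1$. We call $\mu$ the {\em rigid partition} of the sheet. The next lemma is an observation on the induction rule of Kempken and Spaltenstein, whose combinatorics is studied in depth in \cite{PT}.

\begin{lemma}\label{lem:unique}
Two sheets of $\fg(\VV)$ with the same nilpotent orbit and the same rigid partition are equal.
\end{lemma}
\pf Pad partitions with zeros. Call a part {\em constrained} if it is odd in the symplectic case, or even in the orthogonal case. By \cite[Theorem 7.3.3]{CM}, the partition $\lambda$ of the induced orbit is obtained from $\mu$ by one step for each $a=a_i$. The step adds $2$ to the first $a$ parts. If the result is not the partition of a nilpotent orbit, it is corrected by subtracting $1$ from part $a$ and adding $1$ to part $a+1$. A correction is needed only if these two parts were equal and constrained before the step.

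After a correction the two parts are no longer constrained, so each position takes part in at most one correction. Hence $\{j~|~\lambda_j\not\equiv\mu_j \bmod 2\}$ is the disjoint union of the corrected pairs $\{a,a+1\}$. A finite set of integers splits into consecutive pairs in at most one way. So $\lambda$ and $\mu$ determine the corrections. Removing these from $\lambda-\mu$ leaves the sequence whose $j$-th term is $2\,|\{i~|~a_i\geq j\}|$, which determines the $a_i$ up to order.

The two sheets are therefore conjugate under an isometry $g$ of $\VV$, and we are done unless $\VV$ is orthogonal and $\det g=-1$. In that case $\lambda$ is not very even, because $g$ preserves the common nilpotent orbit. So either some $a_i$ is odd or $\VV_0\neq0$. In the first case, exchanging the two isotropic subspaces of the factor ${\mathfrak{gl}}_{a_i}$ gives an isometry of determinant $-1$ preserving the pair. In the second case a reflection of $\VV_0$ does so, since very even orbits are induced and $\OO_\mu$ is rigid. Hence we can take $g\in SO(\VV)$.\eop

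\begin{theorem}\label{thm:smooth}
All sheets of $Sp_{2n}({\mathbb C})$, $SO_n({\mathbb C})$ and $Spin_n({\mathbb C})$ are smooth.
\end{theorem}
\pf A sheet of $Spin_n$ is an irreducible component of the preimage of a sheet of $SO_n$ under an \'etale map. So we may assume that $G$ is $Sp(\VV)$ or $SO(\VV)$.

Let $S$ be a sheet. By \cite{CE1} it has a dense Jordan class $J=G\cdot((Zs)^{reg}u)$, where $Z=Z(G^{s\circ})^\circ$, the set $(Zs)^{reg}$ consists of the elements of $Zs$ with connected centralizer $G^{s\circ}$, and $u$ is rigid in $G^{s\circ}$. Let $\mu_\pm$ be the Jordan types, at the eigenvalues $\pm1$, of the restriction of $su$ to the fixed space $\VV^Z$. All elements of $Zsu$ have the same restriction to $\VV^Z$, so $\mu_\pm$ depend only on $J$.

Let $x=r\exp(e)\in S$ be a Jordan decomposition, and put $H:=G^{r\circ}$ and $\fh:={\rm Lie}(H)$. We pass to $\fh$ as in \cite{ACE}. Let $\fh_\epsilon$ be the set of elements of $\fh$ whose eigenvalues on $\VV$ have absolute value less than $\epsilon$. For $\epsilon$ small, the map
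$$G\times\fh_\epsilon\to G,\qquad(g,y)\mapsto g\cdot(r\exp y)$$
is a holomorphic submersion, and the semisimple part $r\exp y_s$ of $r\exp y$ has connected centralizer $H^{y_s}$. Write the preimages of $S$ and $J$ as $G\times S'$ and $G\times J'$. Then $J'$ is dense in $S'$, and it is enough to prove that $S'$ is smooth at $e$.

If $y\in J'$, then $y_n$ is rigid in $\fh^{y_s}$, so the decomposition class of $y$ is dense in a sheet ${\mathfrak S}_y$ of $\fh$. The part of this decomposition class lying in $\fh_\epsilon$ is contained in $J'$, by the definition of $J$. Since $\dim G^{r\exp y'}=\dim H^{y'}$ for all $y'\in\fh_\epsilon$, taking closures shows that $S'$ is the union of the finitely many sets ${\mathfrak S}_y\cap\fh_\epsilon$.

We claim that only one of the sheets ${\mathfrak S}_y$ contains $e$. The algebra $\fh$ is the product of general linear algebras and of $\fg(\VV_+)$ and $\fg(\VV_-)$, where $\VV_\pm$ are the $\pm1$-eigenspaces of $r$. Its sheets are the products of sheets of the factors. In a general linear algebra each nilpotent element lies in one sheet. For $y\in J'$, the torus $Z(H^{y_s})^\circ$ has as fixed space the sum of the two subspaces $\VV_0\subset\VV_\pm$ attached to ${\mathfrak S}_y$, and $r\exp y$ acts on them as $\pm\exp y_n$. So the factor of ${\mathfrak S}_y$ in $\fg(\VV_\pm)$ has rigid partition $\mu_\pm$, independently of $y$. The claim follows from Lemma \ref{lem:unique}.

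Thus near $e$ the set $S'$ coincides with a single sheet of $\fh$. Sheets of classical Lie algebras are smooth \cite{IH}, and the theorem follows.\eop

Combining Theorem \ref{thm:global} with Theorem \ref{thm:smooth}, and with \cite{ACE} for $SL_n$, we obtain the following statement.

\begin{corollary}
Let $G$ be one of the complex simple groups $SL_n$, $Sp_{2n}$, $SO_n$ or $Spin_n$, and let $S$ be any sheet of $G$. There are a smooth closed subvariety $\hSig$ of $G$, contained in $S$ and in one Bruhat cell, and a finite group $\Gamma$ acting on $\hSig$, such that each class of $S$ meets $\hSig$ in one $\Gamma$-orbit, $G\times\hSig\to S$ is smooth, and $S/G\simeq\hSig/\Gamma$.\hfill$\Box$
\end{corollary}

\begin{remark}{\rm
Theorem \ref{thm:smooth} fails for other isogeny types. Let $S\subset Sp_8$ be the sheet whose general element is semisimple with eigenvalues $a^{\pm1},a^{\pm1},b^{\pm1},1,1$. Then $-S\neq S$. Setting $a=-1$ and $b=1$ in its family gives the class with Jordan type $(2,2)$ at both eigenvalues $\pm1$, which therefore lies in $S\cap(-S)$. The image of $S$ in $PSp_8$ is a sheet with preimage $S\cup(-S)$, so it is not normal. Theorems \ref{thm:quotient} and \ref{thm:slice} still apply to it.}
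\end{remark}

\end{document}
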